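\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ii}{\mathrm{i}}

\title{Equilibrium states of planar foams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The topology of a planar foam and the areas of its bubbles may leave room for several equilibrium states, or even for a continuum of them. We show that for almost all areas there are only finitely many states in which no two films lie on a common circle. No stability is assumed, and the condition on the films cannot be omitted. For generic pressures we bound the number of states by the number of bounded chambers of a hyperplane arrangement.
\end{abstract}

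\maketitle

\section{Introduction}

A planar foam is a critical point of the total length among networks that enclose $N$ given areas. Its films are circular arcs, they meet in threes at equal angles, and their curvatures are differences of pressures. Moukarzel \cite{Moukarzel} described foams by means of reciprocal figures, and Eppstein \cite{Eppstein} determined the graphs that occur.

A count of parameters suggests that the foams of a given topology form an $N$--dimensional family, so that the areas should fix a foam up to a finite choice. The stronger conjecture that the stable state is unique was refuted by Weaire, Cox and Graner \cite{WCG}. Morgan \cite{Morgan-space} proved that the foams with positive second variation do form an $N$--dimensional manifold, and showed that the space of all foams can be singular. The parameter count can in fact fail, and to our knowledge there has been no criterion for its validity, or for finiteness, that does not assume non--degeneracy of the second variation.

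Our main tool comes from a different subject. A \emph{master function} is a product of powers of linear forms. Its critical points were counted by Varchenko \cite{Varchenko}, Orlik and Terao \cite{OT}, and Silvotti \cite{Silvotti}: for generic exponents their number is the absolute value of the Euler characteristic of the complement of the corresponding hyperplanes.

By a \emph{foam} with $N\geq 2$ bubbles we mean a connected trivalent graph embedded in $\C$ whose complement consists of bounded cells $1,\dots,N$ and an unbounded cell $0$. The edges are circular arcs or straight segments, and each of them separates two different cells. We require that
\begin{itemize}
\item the three unit tangent vectors pointing away from a vertex add up to zero;
\item there are real numbers $p_0=0,p_1,\dots,p_N$, the \emph{pressures}, such that an oriented edge $e$ with cell $j$ on its left and cell $k$ on its right has signed curvature $\kappa_e=p_j-p_k$.
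\end{itemize}
The \emph{type} $\Gamma$ of a foam is the underlying labelled plane graph, with cell $0$ outside. By Euler's formula its vertex set $V$ has $2N-2$ elements. Foams that differ by an orientation--preserving isometry are counted as one.

For a non--empty proper subset $S\subset V$, the \emph{cut} $\partial S$ is the set of edges joining $S$ to its complement, oriented away from $S$. We call a cut of a foam \emph{balanced} if every circle or line carries as many of its edges in one direction as in the other. In particular, a foam in which no two edges lie on a common circle or line has no balanced cuts.

The main result of the paper is that balanced cuts are the only source of excess dimension. The foams without them form a set of dimension at most $N$, and for almost all areas there are only \emph{finitely many} such foams. The exception is genuine: in Section~\ref{sec:examples} we check that necklaces of bubbles give a continuum of foams for an open set of areas.

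The proof starts by prescribing the pressures instead of the areas. We show that a foam is then a critical point of a master function whose exponents are sums of radii of its films. This leads to an explicit finite list of conditions on the pressures that guarantee finiteness, to a bound on the number of foams, and to a procedure for finding all of them. The M\"obius invariance of the equilibrium laws, which is well known (see \cite{Eppstein}), then turns the arithmetic condition on pressures into the geometric condition on cuts.

The result is a counterpart for foams of the generic finiteness of planar central configurations, proved recently by Liu and Liu \cite{LL}. The use of valuations to exclude deformations goes back at least to the work of Connelly, Sabitov and Walz on the Bellows Conjecture \cite{CSW}, and our condition on pressures is an analogue of the zero--sum cycles found in flexible polyhedra by Gallet, Grasegger, Legersk\'y and Schicho \cite{GGLS}. We do not obtain finiteness for \emph{all} areas, and our conclusion about least--perimeter clusters in Section~\ref{sec:least} is conditional.

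\section{Foams and master functions}\label{sec:main}

Fix a type $\Gamma$ with $N$ bubbles. A vector $p=(p_1,\dots,p_N)\in\R^N$ determines numbers $\kappa_e$ for all oriented edges. We call $p$ \emph{resonant} if $\kappa_e=0$ for some edge, or if
\begin{equation}\label{eq:resonance}
\omega(S):=\sum_{e\in\partial S}\frac{1}{\kappa_e}=0
\end{equation}
for some non--empty proper subset $S\subset V$. If no two cells of $\Gamma$ share more than one edge, then the terms of each $\omega(S)$ have different poles as functions of $p$. In this case the resonant vectors lie on finitely many algebraic hypersurfaces.

A foam is determined by its vertices and the unit tangent vectors of the edges at these vertices. In these coordinates the foams of type $\Gamma$ form a semialgebraic set, and dimension is meant in the semialgebraic sense.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a type with $N\geq 2$ bubbles, and consider foams of type $\Gamma$ up to orientation--preserving isometry.
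\begin{enumerate}
\item If $p$ is not resonant, then there are at most $\binom{2N-4}{N-2}$ foams with pressures $p$.
\item The foams without balanced cuts form a set of dimension at most $N$.
\item There are a closed nowhere dense set $\Sigma\subset\R^N$ of measure zero and a number $M$, both depending only on $N$, such that for every $(A_1,\dots,A_N)\notin\Sigma$ there are at most $M$ foams without balanced cuts whose bubbles have areas $A_1,\dots,A_N$.
\end{enumerate}
\end{theorem}

\begin{proof}
We shall use the following standard fact about connected plane graphs. Suppose that a function on oriented edges changes sign under reversal and has zero sum over the edges leaving each vertex. Then there is a function on the cells, unique up to a constant, of which it is the difference between the left and right sides.

\smallskip
\emph{Step 1: the arrangement.}
Let $p$ be such that all $\kappa_e\neq0$. For $z=(z_0,\dots,z_N)\in\C^{N+1}$ and an oriented edge $e$ with cell $j$ on its left and cell $k$ on its right, put $z_e=z_j-z_k$. Let $a,b,c$ be the edges leaving a vertex $v$, in anticlockwise order. Then $z_a+z_b+z_c=0$ and $\kappa_a+\kappa_b+\kappa_c=0$. Define
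\[
\ell_v(z)=\kappa_a z_b-\kappa_b z_a,\qquad
q_v=\kappa_a^2+\kappa_a\kappa_b+\kappa_b^2,
\]
\[
\omega_v=\frac1{\kappa_a}+\frac1{\kappa_b}+\frac1{\kappa_c}=-\frac{q_v}{\kappa_a\kappa_b\kappa_c}.
\]
These expressions are unchanged by cyclic permutations of $a,b,c$. We have $q_v>0$, and $\ell_v$ is a non--zero linear form with real coefficients, because the three cells at $v$ are different. An edge with both ends in $S$ contributes two opposite terms to $\sum_{v\in S}\omega_v$. Hence
\[
\sum_{v\in S}\omega_v=\omega(S),\qquad \sum_{v\in V}\omega_v=0 .
\]

For all $z,w\in\C^{N+1}$ we have
\begin{equation}\label{eq:local}
\frac{z_aw_a}{\kappa_a}+\frac{z_bw_b}{\kappa_b}+\frac{z_cw_c}{\kappa_c}
=\frac{\omega_v}{q_v}\,\ell_v(z)\,\ell_v(w).
\end{equation}
Indeed, both sides are symmetric bilinear forms on the plane of triples with zero sum. This plane is spanned by $(\kappa_a,\kappa_b,\kappa_c)$ and $(0,1,-1)$. The first vector lies in the kernel of both forms, and on the second both take the value $-\kappa_a/(\kappa_b\kappa_c)$.

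The quantity $z_ew_e/\kappa_e$ changes sign when $e$ is reversed. Summing \eqref{eq:local} over all vertices, we therefore obtain
\begin{equation}\label{eq:isotropic}
\sum_{v\in V}\frac{\omega_v}{q_v}\,\ell_v(z)\,\ell_v(w)=0 .
\end{equation}

Let $L\subset\C^V$ be the image of the map $\ell=(\ell_v)_{v\in V}$. The equation $\ell_v(z)=0$ says that $z_e/\kappa_e$ is the same for the three edges at $v$. Since $\Gamma$ is connected, the kernel of $\ell$ is spanned by $(1,\dots,1)$ and $(p_0,\dots,p_N)$, and so $\dim L=N-1$. Let $U\subset\mathbb{P}(L)$ be the set of points $[x]$ with all coordinates $x_v$ non--zero. It is the complement of a real arrangement of $2N-2$ hyperplanes, not necessarily distinct, in $\mathbb{P}^{N-2}$. Since $\sum\omega_v=0$, the form
\[
\eta=\sum_{v\in V}\omega_v\,\frac{dx_v}{x_v}
\]
is well defined on $U$. It is the logarithmic differential of the master function $\prod x_v^{\omega_v}$, and it vanishes at $[x]$ if and only if
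\begin{equation}\label{eq:critical}
\sum_{v\in V}\omega_v\,\frac{x'_v}{x_v}=0\quad\text{for all } x'\in L .
\end{equation}

\smallskip
\emph{Step 2: foams are zeros of $\eta$.}
Consider a foam of type $\Gamma$ with pressures $p$. If $y$ is a point of an oriented edge $e$ and $T$ is the unit tangent vector at $y$, put
\[
m_e=\kappa_e\,y+\ii T .
\]
This does not depend on $y$, because $dT/ds=\ii\kappa_eT$. The number $m_e$ changes sign when $e$ is reversed. Taking for $y$ a vertex, we see that $m_a+m_b+m_c=0$. Thus $m_e=z_e$ for some $z\in\C^{N+1}$. This is essentially the reciprocal figure of \cite{Moukarzel}.

Let $T_a,T_b,T_c$ be the tangent vectors at the vertex $v$, and let $\zeta=e^{2\pi\ii/3}$. Then $T_b=\zeta T_a$, and hence
\begin{equation}\label{eq:tangent}
\ell_v(z)=\ii\,(\kappa_a\zeta-\kappa_b)\,T_a,\qquad |\ell_v(z)|^2=q_v .
\end{equation}
As $\ell_v$ has real coefficients, this gives $\ell_v(\bar z)=q_v/\ell_v(z)$. Now \eqref{eq:isotropic}, applied to $\bar z$ and an arbitrary $w$, becomes
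\[
\sum_{v\in V}\omega_v\,\frac{\ell_v(w)}{\ell_v(z)}=0 .
\]
Thus $[\ell(z)]$ belongs to $U$ and is a zero of $\eta$.

This point determines the foam. Suppose that two foams give vectors $z,z'$ with $\ell(z')=\lambda\,\ell(z)$. Then $|\lambda|=1$ by \eqref{eq:tangent}, and $z'_e=\lambda z_e+\mu\kappa_e$ for some $\mu\in\C$ and all $e$. The isometry $y\mapsto\lambda y+\mu$ replaces $m_e$ by $\lambda m_e+\mu\kappa_e$, so we may assume that $z'_e=z_e$. By \eqref{eq:tangent} the two foams have the same tangent vectors at all vertices. They also have the same vertices $y_v=(z_a-\ii T_a)/\kappa_a$. An arc is determined by its endpoints and its initial direction, so the foams coincide.

\smallskip
\emph{Step 3: finiteness.}
Let $Z\subset U$ be an irreducible component of the zero set of $\eta$, and suppose that $\dim Z>0$. Fix $u\in V$ and normalise the coordinates by $x_u=1$. They form a vector $x\in L\otimes K$, where $K=\C(Z)$, and \eqref{eq:critical} holds for every $x'\in L\otimes K$.

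Some coordinate $x_{u'}$ is non--constant on $Z$. Choose a valuation $\nu$ of $K$ that is trivial on $\C$ and satisfies $\nu(x_{u'})>0$. Put
\[
\gamma=\nu(x_{u'}),\qquad S=\{v\in V\mid \nu(x_v)\geq\gamma\}.
\]
Then $u'\in S$ and $u\notin S$. Let $\pi:L\to\C^S$ be the coordinate projection, choose a $\C$--linear right inverse $\sigma:\pi(L)\to L$, and put $x'=\sigma(\pi x)\in L\otimes K$. Then $x'_v=x_v$ for $v\in S$. Moreover, every coordinate of $x'$ is a $\C$--linear combination of the $x_v$ with $v\in S$, and so has valuation at least $\gamma$. By \eqref{eq:critical},
\[
\omega(S)=-\sum_{v\notin S}\omega_v\,\frac{x'_v}{x_v}.
\]
Each term on the right has positive valuation, whereas the left side is a constant. Hence $\omega(S)=0$. We conclude that $\eta$ has finitely many zeros whenever $p$ is not resonant.

\smallskip
\emph{Step 4: the bound.}
Let $p$ be non--resonant. We count the zeros by the usual Chern class argument (cf.\ \cite{Silvotti}). Blow up all intersections of the hyperplanes in order of increasing dimension. By \cite{DP}, this gives a smooth projective variety $X\supset U$ such that $D=X\setminus U$ has simple normal crossings. Each component of $D$ comes from a linear subspace of $\mathbb{P}(L)$. If $S$ is the set of coordinates vanishing on that subspace, then $S$ is non--empty and proper, and the residue of $\eta$ along the component is $\omega(S)\neq0$.

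Therefore $\eta$, as a section of $\Omega^1_X(\log D)$, has no zeros on $D$. The number of its zeros in $U$, counted with multiplicities, is the degree of the top Chern class of this bundle, namely
\[
\beta(\Gamma,p)=(-1)^{N-2}\chi(U).
\]
By Zaslavsky's theorem \cite{Zaslavsky}, this is the number of bounded chambers cut out by the other $2N-3$ hyperplanes in the real affine chart $x_u=1$ of dimension $N-2$. An arrangement of $n$ hyperplanes in $\R^d$ has at most $\binom{n-1}{d}$ bounded chambers. Together with Step 2, this proves (1), with the sharper bound $\beta(\Gamma,p)\leq\binom{2N-4}{N-2}$.

\smallskip
\emph{Step 5: inversion.}
In this step we do not identify isometric foams, and we allow straight edges. Let $F$ be a foam of type $\Gamma$. For an oriented edge $e$, a point $y\in e$ and the unit tangent vector $T$ at $y$, define
\[
f_e(t)=\kappa_e\,|t-y|^2-2\,\mathrm{Re}\bigl(\overline{\ii T}\,(t-y)\bigr),\qquad t\in\C .
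\]
This is the unique function of the form $k|t|^2+(\text{real affine function})$ that vanishes on $e$, has gradient of length $2$ along $e$, and is negative on the left of $e$. In particular, it does not depend on $y$, and its leading coefficient $k$ is the curvature of $e$. Taking for $y$ a vertex, we get $f_a+f_b+f_c=0$.

Let $t$ be a point with $|t|>\max_{y\in F}|y|$, and put $g_t(y)=1/(y-t)$. The map $g_t$ preserves angles and orientation, and it sends cell $0$ to the unbounded cell of $g_tF$. The function
\[
s\longmapsto |s|^2f_e(t+1/s)
\]
has the form $f_e(t)|s|^2+(\text{real affine function})$. It vanishes on $g_t(e)$, has gradient of length $2$ there, and is negative on the left. Hence $g_t(e)$ has curvature $f_e(t)$. These curvatures add up to zero at each vertex, so $g_tF$ is again a foam of type $\Gamma$.

Now suppose that $F$ has no balanced cuts. For every circle or line $C$ that carries an edge of $F$, choose one such oriented edge and denote its function by $f_C$. Every other oriented edge $e\subset C$ has $f_e=\pm f_C$, according to its direction. For the foam $g_tF$ the sum \eqref{eq:resonance} is therefore equal to
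\[
\sum_{e\in\partial S}\frac1{f_e(t)}=\sum_C\frac{n_C}{f_C(t)},
\]
where $n_C$ is the signed number of edges of $\partial S$ on $C$. Since the cut is not balanced, $n_C\neq0$ for some $C$. The sum is then unbounded near a point of this $C$ that lies on none of the other circles or lines, so it is a non--zero rational function of $\mathrm{Re}\,t$ and $\mathrm{Im}\,t$. There are finitely many sets $S$. Thus the pressures of $g_tF$ are non--resonant for all $t$ outside a real algebraic curve.

Let $\F^\circ$ be the set of foams of type $\Gamma$ without balanced cuts, and let $\mathcal N$ be the set of foams of type $\Gamma$ with non--resonant pressures. Both are semialgebraic. By (1), each fibre of the pressure map $\mathcal N\to\R^N$ is a finite union of orbits of the isometry group, and so $\dim\mathcal N\leq N+3$. Consider the semialgebraic set
\[
\mathcal X=\bigl\{(F,t)\ \big|\ F\in\F^\circ,\ |t|>\max_{y\in F}|y|,\ g_tF\in\mathcal N\bigr\}.
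\]
We have just shown that all its fibres over $\F^\circ$ have dimension $2$. On the other hand, $(F,t)\mapsto(g_tF,t)$ is a semialgebraic injection of $\mathcal X$ into $\mathcal N\times\C$. It follows that
\[
\dim\F^\circ+2=\dim\mathcal X\leq\dim\mathcal N+2\leq N+5 .
\]
The orientation--preserving isometries act freely on labelled foams, and we may take the quotient by fixing one vertex and one tangent vector. This lowers the dimension by $3$ and proves (2).

\smallskip
\emph{Step 6: the areas.}
The area of a cell is the signed area of the polygon through its vertices plus the signed areas of the circular segments along its edges. A segment with chord $d$ and half--angle $\varphi\in(-\pi,\pi)$ has area
\[
\frac{d^2(\varphi-\sin\varphi\cos\varphi)}{4\sin^2\varphi},
\]
which is read as $0$ for $\varphi=0$. Hence the map that sends a foam to its areas is definable in the o--minimal structure $\R_{\mathrm{an}}$ \cite{DM}.

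Restrict this map to the set in (2). Its domain has dimension at most $N$. By the fibre dimension theorem \cite[Chapter 4]{vdD}, the points of $\R^N$ with infinite fibre form a definable set of dimension at most $N-1$, and the same is true of its closure. The finite fibres of a definable map have bounded cardinality \cite[Chapter 3]{vdD}. Finally, there are only finitely many types with $N$ bubbles. We take for $\Sigma$ the union of the corresponding closures, and for $M$ the largest of the bounds.
\end{proof}

\section{Computing the foams with prescribed pressures}

The construction of Step 2 can be reversed. Suppose that $z\in\C^{N+1}$ satisfies $|\ell_v(z)|^2=q_v$ for all $v$. At each vertex define a unit vector $T_a$ by \eqref{eq:tangent}, and put
\begin{equation}\label{eq:vertex}
T_b=\zeta T_a,\qquad T_c=\zeta^2T_a,\qquad y_v=\frac{z_a-\ii T_a}{\kappa_a}.
\end{equation}
Then \eqref{eq:tangent} reads $\kappa_a(z_b-\ii T_b)=\kappa_b(z_a-\ii T_a)$, so that $z_e=\kappa_ey_v+\ii T_e$ for all three edges leaving $v$. Hence both ends of an edge $e$ lie on the circle with centre $z_e/\kappa_e$ and radius $1/|\kappa_e|$, with the required tangent directions. Only the embedding remains to be checked, and we arrive at the following procedure.

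\medskip
\noindent\textbf{Input:} a type $\Gamma$ and a non--resonant vector $p$.

\noindent\textbf{Output:} all foams of type $\Gamma$ with pressures $p$.
\begin{enumerate}
\item[1.] Compute $\ell_v$, $q_v$ and $\omega_v$ for all vertices.
\item[2.] Choose a vertex $u$ with adjacent cells $j,k,l$. Put $z_j=z_k=0$ and determine $z_l$ from $\ell_u(z)=1$.
\item[3.] Solve the equations $\sum_v(\omega_v/\ell_v)\,\partial\ell_v/\partial z_n=0$, $n\neq j,k,l$, for the remaining $N-2$ unknowns. There are $\beta(\Gamma,p)$ solutions with all $\ell_v\neq0$, counted with multiplicities.
\item[4.] Keep the solutions with $|\ell_v(z)|^2=q_v/q_u$ for all $v$, and multiply them by $\sqrt{q_u}$.
\item[5.] Find the tangent vectors and the vertices from \eqref{eq:tangent} and \eqref{eq:vertex}, and draw the arcs.
\item[6.] Output the networks that are embedded and have cell $0$ outside.
\end{enumerate}

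\medskip
The equations in this procedure are algebraic, which has an arithmetic consequence.

\begin{corollary}
If the pressures of a foam are algebraic numbers and are not resonant, then its total length is transcendental, and so is the area of at least one bubble.
\end{corollary}

\begin{proof}
The point $[\ell(z)]$ is an isolated solution of equations with algebraic coefficients, so all ratios $\ell_v(z)/\ell_u(z)$ are algebraic. By \eqref{eq:tangent}, so are the ratios of any two tangent vectors at vertices. Along an edge $e$ of length $\lambda_e$ the tangent vector is multiplied by $\exp(\ii\kappa_e\lambda_e)$. Thus the total length $P=\sum\lambda_e$ is a linear combination of logarithms of algebraic numbers with the algebraic coefficients $1/(\ii\kappa_e)$. By Baker's theorem \cite[Chapter 2]{Baker} such a combination is zero or transcendental, and $P>0$.

The divergence theorem gives $2\sum_jp_jA_j=-\sum_e\int_e\langle y,dT/ds\rangle\,ds$. Integrate by parts. The boundary terms cancel at each vertex, and we obtain $2\sum_jp_jA_j=P$. Hence the areas cannot all be algebraic.
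\end{proof}

\section{The least--perimeter case}\label{sec:least}

For any $N\geq2$ and any areas there exists a cluster of least perimeter, and its boundary is a foam \cite{Morgan-plane}. A priori, a region of such a cluster may consist of several cells. It is conjectured that this does not happen, and that all regions, including the exterior, are connected.

By Theorem~\ref{thm:main}, for areas outside $\Sigma$ there are only finitely many least--perimeter clusters that have connected regions and no balanced cuts. An infinite family of non--congruent minimisers for such areas would thus contain either a disconnected region or two films on a common circle or line. We do not know how to rule out these two possibilities.

\section{A gallery of foams}\label{sec:examples}

Below we evaluate $\beta(\Gamma,p)$ for the simplest types, and then describe two families with balanced cuts. A cut with three edges around one vertex never satisfies \eqref{eq:resonance}, since $q_v>0$. For a cut that passes through four cells $j,k,l,n$ in this order, the sum \eqref{eq:resonance} vanishes exactly when
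\[
(p_j-p_l)(p_k-p_n)(p_j+p_l-p_k-p_n)=0 .
\]

\subsection{The double and triple bubbles}

For $N=2$ the space $\mathbb{P}(L)$ is a point and $\beta=1$. For the standard triple bubble $\Gamma$ is the graph of a tetrahedron. Here $U$ is a projective line with four points removed, so $\beta=2$. In both cases $\beta=\binom{2N-4}{N-2}$.

\subsection{The flower with four petals}

Let $\Gamma$ be the graph of a cube, so that $N=5$, and let $p$ be generic. Denote the pairs of opposite cells by $j,j'$; $k,k'$; $l,l'$. A vertex corresponds to a triple of cells, one from each pair, and $\ell_v(z)=0$ means that the three points $(p_n,z_n)$ of this triple are collinear. We determine which quadruples of the eight forms $\ell_v$ are dependent.

Suppose that a quadruple contains two adjacent vertices, say $jkl$ and $jkl'$. On the common kernel of their forms we may assume that $z_j=z_k=z_l=z_{l'}=0$. Of the other six forms, two become non--zero multiples of $z_{j'}$ and two become non--zero multiples of $z_{k'}$. The last two involve both variables and are independent. Thus the quadruple is dependent only if it consists of the four vertices of one cell.

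If no two vertices of the quadruple are adjacent, then a non--trivial solution is a complete quadrilateral whose opposite vertices have abscissae $p_j,p_{j'}$; $p_k,p_{k'}$; $p_l,p_{l'}$. By Desargues' involution theorem these three pairs would be in involution, which fails for generic $p$.

Hence we have eight planes in $\mathbb{P}^3$ that are in general position apart from six quadruple points. Each of these points lowers the number of bounded chambers by one, and
\[
\beta=\binom{6}{3}-6=14 .
\]
For generic pressures there are at most $14$ flowers with four petals.

\subsection{A sliding lens}

Place a small two--sided bubble in the middle of a film of a double bubble. Its two vertices form a set $S$ whose cut consists of two arcs of one circle with opposite directions, so the cut is balanced. The lens can slide along this circle without changing any area or pressure.

\subsection{Necklaces}

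Deformable rings of bubbles around a central cell are known, cf.\ \cite{Morgan-space,WCG}. We check that they persist for an open set of areas.

Let $n\geq7$, and place unit discs at the vertices of a regular $n$--gon with side $1$. Separate neighbouring discs by their common chords. The angles of the polygon exceed $2\pi/3$ and its circumradius exceeds $1$, so the result is a foam with $N=n+1$ bubbles. The central cell has pressure $0$.

Now let the radii $r_1,\dots,r_n$ vary near $1$. Take any nearby polygon with sides
\[
\bigl(r_j^2-r_jr_{j+1}+r_{j+1}^2\bigr)^{1/2},
\]
and separate neighbouring discs by the film of the corresponding double bubble. We again obtain a foam, and these foams form a manifold of dimension $n+(n-3)$. The inner and outer arcs of each petal lie on one circle, so the two ends of each separating film define a balanced cut.

The areas $A_1,\dots,A_n$ of the petals depend only on the radii. At $r_1=\dots=r_n=1$ their differentials are
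\[
dA_j=\Bigl(\frac{2\pi}{3}+2\sqrt3\Bigr)dr_j-\frac{\sqrt3}{2}\,(dr_{j-1}+dr_{j+1}),
\]
and this matrix is invertible by diagonal dominance. For unit radii the area of the central cell differs by a constant from the area of the polygon. The latter has a strict maximum at the regular polygon, so it has regular points arbitrarily close to that polygon. At such a point the map to the $n+1$ areas is a submersion.

Therefore, for an open set of areas, there is a family of pairwise non--congruent foams of dimension $n-4\geq3$. This shows that the assumption on cuts cannot be removed from parts (2) and (3) of Theorem~\ref{thm:main}, even if no two cells share more than one edge.

\end{document}
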